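\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pra}[1]{\Pr\left\{#1\right\}}
\newcommand{\Bin}[2]{\mathrm{Bin}\left(#1,#2\right)}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Sharp thresholds for reconstructing the features of a random intersection graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the features of the random intersection graph $\mathcal{G}(n,m,p)$ can be recovered from the graph alone. For every $m$ and every $1/n\ll p\le n^{-\eps}$ we give an asymptotic formula for the best possible probability of success. It yields the thresholds for $m=n^{\alpha}$ and all $\alpha>0$. It also shows that, for $1/n\le p\le 1/2$, the largest number of features that can be recovered is $(1+o(1))\,n^2/(8e\ln^2 n)$.
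\end{abstract}

{\bfseries keywords:} random intersection graph, label reconstruction, sharp threshold, Boolean matrix factorisation, coupling

\section{Introduction}

The random intersection graph $G=\mathcal{G}(n,m,p)$ of Karo\'nski, Scheinerman and Singer-Cohen~\cite{KSS} is built from a set $\V$ of $n$ vertices and a set $\W$ of $m$ features. Each of the $nm$ incidences between a vertex and a feature is present with probability $p$, independently of the others. We write $W_v$ for the set of features of a vertex $v$, and $V_w$ for the set of vertices having a feature $w$. The set $V_w$ is also called a feature. The graph $G$ is the union of the cliques on the sets $V_w$.

The \emph{label reconstruction problem} asks for which $m$ and $p$ these cliques can be recovered from their union. In matrix language, it asks when a random $0$--$1$ matrix $B$ can be recovered from the off-diagonal entries of the Boolean product $BB^{T}$. The names of the features and the features with at most one vertex leave no trace in $G$. So we let $H$ be the multiset of the sets $V_w$ with $|V_w|\ge2$, and we study
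$$
R=R(n,m,p)=\max_f\Pra{f(G)=H},
$$
where $f$ ranges over all maps from graphs on $\V$ to multisets of subsets of $\V$.

Behrisch and Taraz~\cite{BT} considered this problem for sparse graphs. Nikoletseas, Raptopoulos and Spirakis~\cite{NRS} proved that it is solvable for $m=n^\alpha$, $\alpha<1$ and $mp^2=O(1)$. G\"obel, Ruff and Schiller~\cite{GRS} reached $\alpha<2$ when the features have polynomial size and $mp^2$ stays below $1/2$. These conditions are only sufficient, and as far as we know the threshold has not been found for any $\alpha<2$. The analogous problem for cliques of fixed size is studied in~\cite{BGP,BGPY,MG}.

In this article we find the threshold and the limiting probability inside its window. When $np\to\infty$ there is a single obstruction: a vertex that can be removed from one of its features without changing the graph. The arguments of \cite{NRS,GRS} identify the features with the large maximal cliques, and near the threshold this identification fails. There, many features are not maximal cliques, and the graph may contain accidental cliques that are larger than some of the features. We therefore compare two complete representations of the same graph. We match their large features, then their small features, and finally show that matched features are equal.

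We use several earlier ideas. The coupling that adds independent features to the observed graph is taken from Bresler, Guo and Polyanskiy~\cite{BGP}. Features of size two are treated as pairs sampled with repetition, as in~\cite{FSS,Ryb}. Cliques are classified by their largest intersection with a feature, as in~\cite{NRS}. Certifying an incidence by an edge that has no other explanation is analogous to the definite defectives rule in group testing~\cite{ABJ}.

Section~\ref{SecKnown} states the closest known results. Section~\ref{SecResult} contains our theorems and reduces the main one to four lemmas, which are proved in Sections~\ref{SecPoisson}--\ref{SecDense}. The remaining theorems are derived in Section~\ref{SecRest}.

Asymptotic notation refers to $n\to\infty$, and inequalities are claimed for large $n$ only. An event holds \emph{with high probability} (whp) if its probability tends to $1$. It holds \emph{with overwhelming probability} if its probability is $1-O(n^{-A})$ for every fixed $A$. Throughout,
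$$
k=np,\qquad \lambda=mp^2,\qquad q=e^{-\lambda},\qquad \rho=1-q,\qquad x=k\rho .
$$
Thus $k$ is the mean size of a feature and $\rho$ is approximately the edge density. We write $G_w$ for the graph formed by the features other than $w$.

\section{Known reconstruction results}\label{SecKnown}

We quote two results for comparison. Our proofs do not use them.

\begin{thm}[Nikoletseas, Raptopoulos and Spirakis~\cite{NRS}]
Let $m=n^\alpha$ with $0<\alpha<1$. If $p=\Omega(1/\sqrt{nm})$ and $mp^2=O(1)$, then $R\to1$.
\end{thm}

\begin{thm}[G\"obel, Ruff and Schiller~\cite{GRS}, noiseless case]
Fix $\eps>0$. Let $m\gg n^{\eps}$ and let the edge probability be bounded away from $1$.
\begin{itemize}
\item[(i)] If $m\ll n^{2-\eps}$, $np\gg n^{\eps}$ and $mp^2\le 1/2-\eps$, then $R\to1$.
\item[(ii)] If $np\gg\sqrt{n\ln n}$, then whp $H$ can be found in polynomial time.
\end{itemize}
\end{thm}

\section{Result}\label{SecResult}

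Define
$$
\Lambda=mke^{-k}\varphi(x),\qquad\text{where }\varphi(x)=e^x-1-\frac x2 .
$$
Since $(e^x-1)/2\le\varphi(x)\le e^x-1$, we have
\begin{equation}\label{EqLambda}
\Lambda=\Theta\left(mke^{-kq}\min\{1,x\}\right).
\end{equation}

\begin{thm}\label{ThmMain}
Let $\eps>0$ be a constant, $p\le n^{-\eps}$ and $np\to\infty$. Then for every sequence $m=m(n)$,
$$
R(n,m,p)=e^{-\Lambda}+o(1).
$$
\end{thm}

The case of bounded $np$ is much simpler.

\begin{thm}\label{ThmBounded}
Let $np=O(1)$.
\begin{itemize}
\item[(i)] If $mnp^2\to0$, then $R\to1$.
\item[(ii)] If $mnp^2\to\infty$, then $R\to0$.
\end{itemize}
\end{thm}

Together they give the thresholds in the usual parametrisation.

\begin{thm}\label{ThmAlpha}
Let $\alpha,\delta>0$ be constants, $m=\lceil n^\alpha\rceil$ and $p\le1/2$. For $\alpha<2$ put
$$
\lambda_\alpha=\left(1-\frac\alpha2\right)\ln n-\frac12\ln\ln n+\ln\frac{\sqrt{1-\alpha/2}}{1+\alpha/2}.
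$$
\begin{itemize}
\item[(i)] If $mnp^2\to0$, then $R\to1$.
\item[(ii)] If $\alpha<2$ and $mp^2\ge\lambda_\alpha+\delta$, or if $\alpha\ge2$ and $mnp^2\to\infty$, then $R\to0$.
\item[(iii)] Let $\alpha<1$, or let $\alpha=1$ and $mnp^2\to\infty$. If $mp^2\le\lambda_\alpha-\delta$, then $R\to1$.
\item[(iv)] Let $1<\alpha<2$, $mnp^2\to\infty$ and $mp^2\le\lambda_\alpha-\delta$. Define $\omega$ by $np=2(\alpha-1)\ln n+4\ln\ln n+\omega$. Then
$$
R\to
\begin{cases}
0,&\text{if }\omega\to-\infty;\\
\exp\left(-8(\alpha-1)^4e^{-c}\right),&\text{if }\omega\to c\in\mathbb{R};\\
1,&\text{if }\omega\to\infty.
\end{cases}
$$
\end{itemize}
\end{thm}

So for $1<\alpha<2$ there are three thresholds. As $p$ grows, reconstruction is possible, impossible, possible again, and finally impossible. The next theorem says how many features a graph can retain.

\begin{thm}\label{ThmCapacity}
Let $\delta>0$ be a constant and $m^*=n^2/(8e\ln^2n)$.
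\begin{itemize}
\item[(i)] If $m\le(1-\delta)m^*$ and $np=2\sqrt e\,\ln n$, then $R\to1$.
\item[(ii)] If $m\ge(1+\delta)m^*$ and $1/n\le p\le1/2$, then $R\to0$.
\end{itemize}
\end{thm}

We begin with a coupling; compare \cite{BGP}.

\begin{lem}\label{LemCoupling}
$R(n,m,p)\ge R(n,m+1,p)$.
\end{lem}

\begin{proof}
Given $G$, sample one more feature $S$ independently and add the clique on $S$ to $G$. Apply the best rule for $m+1$ features and, if $|S|\ge2$, delete one copy of $S$ from the answer. This succeeds with probability at least $R(n,m+1,p)$, and hence it does so for some fixed $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}, assuming Lemmas~\ref{LemPoisson}--\ref{LemDense}]
A pair of vertices is a \emph{private pair} of $w$ if it lies in $V_w$ and in no $V_y$ with $y\ne w$. If $|V_w|\ge2$ and $v\in V_w$ belongs to no private pair of $w$, then $v$ is \emph{redundant} in $w$. Let $Y$ be the number of features that have a redundant vertex.

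Call a sequence of parameters \emph{critical} if $p\le n^{-\eps}$, $k\to\infty$, $\Lambda\to c\in(0,\infty)$, and either $\lambda\to0$ (the \emph{sparse case}) or $\lambda\ge\lambda_0$ for a constant $\lambda_0>0$ (the \emph{dense case}). The following four lemmas concern critical sequences.

\begin{lem}\label{LemPoisson}
$Y$ converges in distribution to a Poisson variable with mean $c$.
\end{lem}

\begin{lem}\label{LemUpper}
$R\le\Pra{Y=0}+o(1)$.
\end{lem}

\begin{lem}\label{LemSparse}
In the sparse case $R\ge\Pra{Y=0}-o(1)$.
\end{lem}

\begin{lem}\label{LemDense}
In the dense case $R\ge\Pra{Y=0}-o(1)$.
\end{lem}

By passing to subsequences we may assume that $\Lambda$ has a limit in $[0,\infty]$. If the limit is positive and finite, the lemmas prove the theorem.

For the other two limits, regard $\Lambda$ as an increasing function of $m$. For $c\in(0,\infty)$ let $m_c$ be the least $m$ with $\Lambda(m)\ge c$. We claim that $\Lambda(m_c)\to c$. By \eqref{EqLambda}, $\Lambda(n^3)\to\infty$. So $m_c\le n^3$, and \eqref{EqLambda} gives $kq=O(\ln n)$ at $m=m_c$. Moreover $m_c\to\infty$, since bounded $m_c$ would give $k=O(\ln n)$ and $\Lambda=O(k^2p^2)\to0$. When $m_c$ is replaced by $m_c-1$, the value of $x$ decreases by $kq(e^{p^2}-1)=o(1)$. By concavity this decrease is also at most $x/m_c$. Hence $\Lambda(m_c-1)\sim\Lambda(m_c)$, which proves the claim.

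If $\Lambda\to0$, then $m\le m_c$ and Lemma~\ref{LemCoupling} gives $R\ge e^{-c}-o(1)$ for every $c$. If $\Lambda\to\infty$, then in the same way $R\le e^{-c}+o(1)$ for every $c$.
\end{proof}

\begin{rem}
The theorems place no restriction on running time. For critical sequences with $k\le(2-\delta)\ln n$, where $\delta>0$ is fixed, only the sparse case occurs and the number $t$ in Section~\ref{SecSparse} is bounded. The rule given there then runs in polynomial time. In the dense case our rule is an exhaustive search.
\end{rem}

\section{Proof of Lemmas~\ref{LemPoisson} and~\ref{LemUpper}}\label{SecPoisson}

\subsection{Auxiliary facts}

We use the following Chernoff bounds (see \cite[Section 2.1]{JLR}). Let $X$ be a sum of independent $[0,1]$-valued variables, with mean $\mu$. Then for $s,j>0$,
\begin{gather*}
\Pra{X\le\mu-s}\le e^{-s^2/(2\mu)},\qquad \Pra{X\ge\mu+s}\le e^{-s^2/(2\mu+s)},\\
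\Pra{X\ge j}\le(e\mu/j)^j .
\end{gather*}
Also $\Pra{X\ge j}\le e^{-j}$ for $j\ge7\mu$, and $\Pra{X\le j}\le e^{-\mu}(e\mu/j)^j$ for $j\le\mu$. Until the end of Section~\ref{SecDense} the parameters form a critical sequence.

\begin{fact}\label{FactParam}
We have $\lambda\le\ln k$, $m\le n^2$, $m\to\infty$ and $kq\le2\ln n$. In the sparse case $k\le3\ln n$ and $n\lambda=O(e^{k/2})$. In the dense case $mke^{-kq}\to c$ and
$$
kq\ge\ln(n/p)-O(1)\ge(1+\eps)\ln n-O(1).
$$
\end{fact}

\begin{proof}
In the dense case $x\to\infty$, so $\Lambda\sim mke^{-kq}$. Since $mk=\lambda n/p$, the displayed bound follows. In both cases, then, $kq\ge1$, that is, $\lambda\le\ln k$. Thus $mk=\lambda n^2/k=o(n^2)$. By \eqref{EqLambda} we have $e^{kq}=O(mk)$, which gives $kq\le2\ln n$. It also gives $m\to\infty$ in the sparse case, while $m\ge\lambda_0/p^2$ in the dense case. Finally, in the sparse case $\Lambda\ge mke^{-k}x/2\sim(n\lambda)^2e^{-k}/2$.
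\end{proof}

Let $d(v)$ be the degree of $v$, and let $d(u,v)$ be the number of common neighbours of $u$ and $v$.

\begin{fact}\label{FactRegular}
With overwhelming probability the following hold for all vertices $u\ne v$ and all features $w\ne y$.
\begin{itemize}
\item[(R1)] $\big|\,p|W_v|-\lambda\big|\le p^{2/5}$.
\item[(R2)] $|W_u\cap W_v|\le\ln^2n$.
\item[(R3)] In the dense case, $|V_w\cap V_y|\le k/\sqrt{\ln n}$.
\item[(R4)] $p\,d(v)=x+O(p^{1/3})$ and $p\,d(u,v)=x\rho+O(p^{1/3})$.
\end{itemize}
The same is true after deleting any fixed number of features.
\end{fact}

\begin{proof}
The variables in (R1)--(R3) are binomial with means $\lambda/p$, $\lambda$ and $kp$, and $k\ge\ln n$ in the dense case. So the Chernoff bounds apply. For (R4), let $J$ consist of one or two vertices, and condition on their feature sets, assuming (R1) and (R2). Each other vertex independently fails to be adjacent to all of $J$ with probability $(1-\rho^{|J|})(1+O(p^{2/5}))$. The number of failures has mean $O(p^{-1}\ln n)$. With overwhelming probability it is within $p^{-2/3}$ of its mean. Deleting $r$ features changes $\lambda$ by only $rp^2$.
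\end{proof}

\subsection{Redundant vertices}

\begin{proof}[Proof of Lemma~\ref{LemPoisson}]
After passing to a subsequence, one of two cases holds.

\medskip\noindent{\bf CASE 1: $x\to0$.}
We are in the sparse case, and $\Lambda\sim mk^2\rho e^{-k}/2$. Condition on $G_w$, assuming (R4), so that $p\,d(v)=o(1)$. The probability that $|V_w|\ge3$ and $v$ is redundant in $w$ is at most
$$
p(1-p)^{n-1}\sum_{s\ge2}\left(\frac{p\,d(v)}{1-p}\right)^s=o\left(p^2e^{-k}d(v)\right).
$$
We have $\E\sum_vd(v)\le n^2\lambda$. So the expected number of such pairs $(v,w)$ is $o(\Lambda)+o(1)$.

The number $M$ of features of size two is binomial with mean $(1+o(1))c/\rho\to\infty$. Let $G'$ be formed by the features of size at least three. Its number of edges $e(G')$ has mean $(1+o(1))\rho\binom n2\sim mk^2/2$. By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, its variance is at most $m\E\binom{|V_w|}2^2=O(mk^4)$. Hence $Me(G')/\binom n2\to c$ in probability.

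Given $M$ and $G'$, the features of size two are independent uniformly random pairs. The expected number of coincidences among them is $O((n\lambda)^2e^{-2k})=o(1)$. So whp $Y$ is the number of these pairs that are edges of $G'$. This number is conditionally binomial, and the Poisson limit follows.

\medskip\noindent{\bf CASE 2: $x$ is bounded away from $0$.}
Fix $r$ features $1,\dots,r$. Condition on the graph $G'$ formed by the others, assuming (R4). Let $\pi$ be the probability that $|V_1|\ge2$ and some $v\in V_1$ is adjacent in $G'$ to all other vertices of $V_1$. The expected number of such vertices $v$ is
$$
S_1=\sum_vp(1-p)^{n-1-d(v)}\left(1-(1-p)^{d(v)}\right)\sim ke^{-kq}(1-e^{-x}).
$$
Sets of size two are counted twice in $S_1$, and their total probability is
$$
e(G')p^2(1-p)^{n-2}=\tfrac12kxe^{-k}+o(S_1).
$$
The overcount of larger sets is at most
\begin{multline*}
\sum_{uv\in E(G')}p^2(1-p)^{n-2-d(u,v)}\left(1-(1-p)^{d(u,v)}\right)\\
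=O\left(S_1\,xe^{-xq}\min\{1,x\rho+p^{1/3}\}\right).
\end{multline*}
This is $o(S_1)$ in the sparse case, because $\rho\to0$. In the dense case it is $o(S_1)$ because $ke^{-\rho kq}\to0$. Indeed, for $k\le\ln^4n$ this follows from $kq\ge\ln n$. For $k>\ln^4n$ we have $kq^2\to0$, so $ke^{-\rho kq}\sim c/m$. Therefore $\pi\sim\Lambda/m$.

The probability that each of the $r$ features has a redundant vertex is at least $\pi^r$. Any excess comes from choices of redundant vertices $v_i\in V_i$, $i\le r$, in which some $v_i$ also lies in $V_j$ for some $j\le r$, $j\neq i$. Summed over all $(v_1,\dots,v_r)$, these memberships have probability $O(k^rp+k^r/n)=O(k^rp)$. In addition, a vertex $u\notin\{v_1,\dots,v_r\}$ that is not adjacent to $v_i$ in $G'$ cannot belong to $V_i$ alone among $V_1,\dots,V_r$. This condition is independent of the memberships above, and its probability is at most
$$
\exp\Big(-p(1-p)^{r-1}\sum_i(n-r-d(v_i))\Big)=e^{-rkq+o(1)}.
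$$
By \eqref{EqLambda} the excess is $O(p(\Lambda/m)^r)$. So the $r$-th factorial moment of $Y$ tends to $c^r$ for every $r$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemUpper}]
An optimal rule returns a most probable multiset among those with graph $G$. Put $\pi_S=p^{|S|}(1-p)^{n-|S|}$ and $\pi_0=\Pra{|V_w|\le1}$. A multiset with multiplicities $a_S$ and with $a_0=m-\sum_Sa_S$ has probability
$$
m!\,\frac{\pi_0^{a_0}}{a_0!}\prod_{|S|\ge2}\frac{\pi_S^{a_S}}{a_S!}.
$$
Assume (R2), so that $a_S\le\ln^2n$ for all $S$. Let $v$ be redundant in a member $S$ of $H$. If $|S|\ge3$, then replacing $S$ by $S\setminus\{v\}$ multiplies the probability by at least $(1-p)/(p(1+\ln^2n))>1$. If $|S|=2$, then deleting $S$ multiplies it by at least $\pi_0/(m\pi_S)\ge(1-p)k/\lambda>1$. Neither operation changes the graph, so the rule does not return $H$.
\end{proof}

\section{Proof of Lemma~\ref{LemSparse}}\label{SecSparse}

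\subsection{Sets of polylogarithmic size}

The next lemma is used in both the sparse and the dense case.

\begin{lem}\label{LemLight}
Let $k\le\ln^4n$, $K=7\max\{k,\ln n\}$ and $\tau\in(0,\infty]$. Call a feature \emph{light} if it has fewer than $\tau$ vertices, and let $\beta$ be the probability of this. Let $g\le\ln n$ be a positive integer such that
\begin{equation}\label{Eqg}
(eK\lambda\beta/g)^g\le n^{-5}.
\end{equation}
Then whp any two features share at most $6$ vertices and the following hold.
\begin{itemize}
\item[(a)] Every $T\subseteq\V$ with $|T|\le K$ has a partition into classes, each a single vertex or a subset of a feature, such that at most $12g|T|$ pairs joining different classes lie in light features.
\item[(b)] If $v\notin V_w$, then at most $6g$ vertices of $V_w$ share a light feature with $v$.
\end{itemize}
\end{lem}

\begin{proof}
Whp all features have at most $K$ vertices. The \emph{overlap} of a family of sets is the sum of their sizes minus the size of their union. Expose $r\le gK$ given features one by one. While their sizes are at most $K$, at most $r^2K$ of the trials concern vertices that are already covered. So an overlap of $3r$ or more has probability at most $(r^2Kp)^{3r}=n^{-(3-o(1))r}$. As $m\le n^2$, whp any $r\le gK$ features have overlap at most $3r$. In particular, two features share at most $6$ vertices.

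Given $V_w$ with $|V_w|\le K$ and $v\notin V_w$, the expected number of light features that contain $v$ and meet $V_w$ is at most $K\lambda\beta$. By \eqref{Eqg}, whp there are fewer than $g$ of them for all $v$ and $w$. This gives (b).

For a fixed $T$, the probability that at least $g|T|$ light features have two or more vertices in $T$ is at most $(e|T|\lambda\beta/g)^{g|T|}\le n^{-5|T|}$. So whp, for every $T$, there are $r\le g|T|$ such features. Let $S_1,\dots,S_r$ be their intersections with $T$, in order of non-increasing size. Let $o_i$ be the number of vertices of $S_i$ that lie in earlier sets. The overlap bound gives $o_1+\dots+o_j\le3j$ for each $j$. Take as classes the non-empty sets $S_i\setminus(S_1\cup\dots\cup S_{i-1})$ and the remaining single vertices. By partial summation, the number of pairs counted in (a) is at most
$$
\sum_i|S_i|o_i\le3\sum_i|S_i|\le3(|T|+3r)\le12g|T|. \qedhere
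$$
\end{proof}

\subsection{The reconstruction rule}

\begin{proof}[Proof of Lemma~\ref{LemSparse}]
Apply Lemma~\ref{LemLight} with $\tau=\infty$ and $g=\lceil10\ln n/\ln(1/\lambda)\rceil$. Condition \eqref{Eqg} holds because $eK\lambda/g\le\sqrt\lambda$. We have $g=o(k)$. This is clear for $k\ge\ln n$, and for $k<\ln n$ Fact~\ref{FactParam} gives $\lambda=O(n^{-1/2})$ and $g=O(1)$. Put $t=50g$.

Consider a clique with at least $t$ vertices, and partition $t$ of them as in Lemma~\ref{LemLight}(a). If all classes had size at most $t/2$, then at least $t^2/4>12gt$ edges would join different classes. So more than $25g$ vertices of the clique lie in one feature, and by (b) the whole clique lies in it. Hence whp the features with at least $t$ vertices are distinct, and they are exactly the maximal cliques with at least $t$ vertices.

Call the other members of $H$ \emph{small}. We have $\beta_t:=\Pra{|V_w|<t}\le e^{-k+o(k)}$. We claim that whp none of the following exists:
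\begin{itemize}
\item[(1)] a pair of vertices lying in two small features;
\item[(2)] a triangle whose edges lie in three different features, at least two of them small;
\item[(3)] a partition of some $V_w$ into two parts, each of size at least two, that are completely joined in $G_w$.
\end{itemize}
The expected numbers of configurations (1) and (2) are at most $(n\lambda)^2\beta_t^2$ and $(n\lambda)^3\beta_t^2$. Both tend to $0$ by Fact~\ref{FactParam}.

In (3), choose $a,a'$ in one part and $b,b'$ in the other. Then $aba'b'$ is a cycle in $G_w$, and each vertex of $V_w$ is a common neighbour of $a,a'$ or of $b,b'$. Condition on $G_w$, assuming (R4). For a given cycle this has probability at most $p^4e^{-k+2x\rho+o(1)}$. The number of cycles is at most $2e(G_w)(x+1)(x\rho+p^{1/4})/p^2$, and $2\E e(G_w)\le n^2\lambda$. So the expected number of features as in (3) is
$$
O\left(mke^{-k}\,x(x+1)^2e^{2x\rho}(\rho+p^{1/4})\right)+o(1)=o(1),
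$$
since $x(x+1)^2e^{x/2}=O(\varphi(x))$. This proves the claim.

Suppose also that $Y=0$. Let $F$ be the set of edges that lie in no clique with $t$ vertices. By the absence of (1), $F$ consists of the private pairs of the small features. Since $Y=0$ and (3) is absent, the private pairs of each small feature form a connected graph spanning that feature. Link two edges $uv,vz\in F$ if $uz$ is an edge of $G$. By the absence of (1) and (2), they are linked if and only if they belong to the same feature. So the small features are the vertex sets of the connected classes of linked edges. We have recovered $H$ from $G$.
\end{proof}

\section{Proof of Lemma~\ref{LemDense}}\label{SecDense}

\subsection{Sizes of the features}

Put $\gamma=\ln(1/\rho)$. Then $q+q^2/2\le\gamma\le q/\rho=O(q)$. Since $\ln n\le kq\le2\ln n$, we have $k\gamma=\Theta(\ln n)$. Define
$$
h=\frac{\ln(1/p)}{2\gamma},\qquad \ell=0.9\min\{\ln k,\,4\ln\ln n\},\qquad t=\frac{kq-\ell}{\gamma}.
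$$
Both $h$ and $t$ are $\Theta(k)$. Fact~\ref{FactParam} and the identity $\ln(n/p)=2\ln(1/p)+\ln k$ give
\begin{equation}\label{Eqt}
t\gamma\ge(1+\eps-o(1))\ln n\qquad\text{and}\qquad t\gamma-2\ln(1/p)\to\infty .
\end{equation}
In this section a feature is \emph{big} if it has at least $t$ vertices, and \emph{small} otherwise. Fix $\sigma\in(0,1)$ with $\sigma\ln(e/\sigma)<(1-e^{-\lambda_0})/2$, and put $g=\lceil\ln n/\sqrt{\ln\ln n}\,\rceil$.

\begin{fact}\label{FactSizes}
Whp $\sigma k\le|V_w|\le7k$ for all $w$. If $k>\ln^4n$, then whp there are no small features. If $k\le\ln^4n$, then whp the conclusions of Lemma~\ref{LemLight} hold with $\tau=t$ and this $g$.
\end{fact}

\begin{proof}
The first statement follows from the Chernoff bounds, since $m=O(e^{kq})$. Next, $(k-t)\gamma\ge\ell+kq^2/2$, so
$$
\beta=\Pra{|V_w|<t}\le\exp\left(-\frac{(\ell+kq^2/2)^2}{2k\gamma^2}\right).
$$
If $k>\ln^4n$, then $k\gamma^2=O(\ln^{-2}n)$ and $\beta\le n^{-3}$.

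Let $k\le\ln^4n$. For $q>0.05$ the bound is $e^{-\Omega(k)}$. For $q\le0.05$ we use $(\ell+kq^2/2)^2\ge2\ell kq^2$ and get $\beta\le e^{-\ell\rho^2}$. In both cases $\beta\le k^{-0.8}$. Thus $K\lambda\beta\le7k^{0.2}\ln k\le\ln^{0.85}n$, and \eqref{Eqg} holds.
\end{proof}

\subsection{Adjacency to a given set of vertices}

We will use Harris' inequality~\cite{Harris}. It says that in a product measure two increasing events are positively correlated, while an increasing and a decreasing event are negatively correlated. The next proof follows the pattern of the Boppana--Spencer proof of Janson's inequality~\cite{BS}.

\begin{lem}\label{LemHit}
Let $s\le7k$ and let $A_1,\dots,A_s\subseteq\W$ satisfy the bounds in (R1) and (R2). Let $U\subseteq\W$ with $|U|\le2$, and suppose that each feature outside $U$ lies in at most $h$ of the sets $A_i$. Let $A$ contain each element of $\W\setminus U$ independently with probability $p$, and let $X$ be the number of $i$ with $A\cap A_i=\emptyset$. Then
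\begin{itemize}
\item[(a)] $\Pra{X=0}\le\rho^{(1-p^{1/3})s}=(1+o(1))\rho^s$;
\item[(b)] $\Pra{X=j}\le2\Pra{\Bin sq=j}$ for all $j\le\ln^2n$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\xi=p^{2/5}$ and remove $U$ from all the sets. Fix $j\le s$. Let $E$ be the event that $A$ meets each of $A_1,\dots,A_{j-1}$, and let $B$ be the event that $A\cap A_j=\emptyset$. Then $\Pra B=q(1+O(\xi))$.

Put $A'=A\setminus A_j$. The probability that $A'$ meets each of $A_1,\dots,A_{j-1}$ is $\Pra{E\mid B}$. By (R1) and (R2), $A'$ meets any one of these sets with probability at least $e^{-\gamma'}$, where $\gamma'=\gamma(1+O(\xi))$. So, by Harris' inequality, dropping $r$ of the $j-1$ requirements raises the probability by a factor of at most $e^{\gamma'r}$.

For $w\in A_j$ let $d_w\le h$ be the number of $i<j$ with $w\in A_i$. Given $A\cap A_j$, the event $E$ imposes on $A'$ all but at most $\sum_{w\in A\cap A_j}d_w$ of the requirements. Hence
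$$
\frac{\Pra E}{\Pra{E\mid B}}\le\prod_{w\in A_j}\left(1+p\,(e^{\gamma'd_w}-1)\right)\le\exp\Big(p\gamma'e^{\gamma'h}\sum_{w\in A_j}d_w\Big).
$$
Here $e^{\gamma'h}=O(p^{-1/2})$ and $\sum_wd_w\le s\ln^2n$, so the exponent is $O(p^{1/2}\ln^3n)$. By Bayes' formula $\Pra{B\mid E}\ge q(1-O(\xi))$. Thus $1-\Pra{B\mid E}\le\rho^{1-p^{1/3}}$, and multiplying over $j$ gives (a).

By (R1) and (R2), $A$ misses $j\le\ln^2n$ specified sets with probability $(1+o(1))q^j$. By (a), it meets all the others with probability at most $(1+o(1))\rho^{s-j}$. These two events are negatively correlated, which gives (b).
\end{proof}

We apply the lemma as follows. Given the sets $V_w$ for $w\in U$, the sets $W_v\setminus U$ are independent copies of $A$. We expose them one at a time and stop if the exposed sets violate the hypotheses. The resulting bounds therefore concern the event in question intersected with (R1)--(R3) and the size bounds of Fact~\ref{FactSizes}. When the exposed vertices all lie in one $V_w$ with $w\in U$, the hypothesis involving $h$ follows from (R3).

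\subsection{Large cliques}

By \eqref{Eqt} we can fix a constant $\delta>0$ such that $\delta k\le h$ and
$$
(1-p^{1/3})\gamma(t-2\delta k)\ge(1+\eps/2)\ln n .
$$
Fix also an integer $C\ge\max\{9/\eps,120/\sigma\}$.

\begin{lem}\label{LemCliques}
Whp the following hold.
\begin{itemize}
\item[(T1)] For every clique $T$ with $t\le|T|\le7k$ there is $w$ with $|T\setminus V_w|\le\delta k$.
\item[(T2)] If $|V_w|\ge t-\delta k$, $J\subseteq\V\setminus V_w$ and $C\le|J|\le\delta k$, then more than $|J|$ vertices of $V_w$ have a non-neighbour in $J$.
\end{itemize}
\end{lem}

\begin{proof}
(T1) Condition on $V_w$ and $V_y$, and choose $S\subseteq V_w\setminus V_y$ and $S'\subseteq V_y\setminus V_w$, both of size $s=\lceil h/2\rceil$. By Lemma~\ref{LemHit} with $U=\{w,y\}$, they are completely joined with probability at most $(2\rho^s)^s\le(2p^{1/4})^s=e^{-\Omega(k\ln n)}$. There are at most $m^22^{14k}=e^{O(k)}$ choices. By (R3), whp no clique has more than $h$ vertices in each of two features.

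Now let $T$ violate (T1), and choose $w$ to maximise $s=|T\cap V_w|$. Then $j=|T\setminus V_w|>\delta k$, and every other feature has at most $h$ vertices in $T$. Given $V_w$, there are at most $2^{7k}\binom nj\le2^{7k}(e/(\delta p))^j$ choices of $T$. Expose the vertices of $T\cap V_w$ first and then the others. By Lemma~\ref{LemHit} with $U=\{w\}$, the probability that $T$ is such a clique is at most
$$
\prod_{i=0}^{j-1}2\rho^{s+i}\le\left(2\rho^{(t-1)/2}\right)^j .
$$
By \eqref{Eqt}, $\rho^{(t-1)/2}=o(p)$. So the union bound is $m2^{7k}\sum_{j>\delta k}(o(1))^j=o(1)$.

(T2) Condition on $V_w$, with $s=|V_w|$, and expose the vertices of $J$. Since $j=|J|\le h$, Lemma~\ref{LemHit}(a) applies with $U=\{w\}$. So the vertices of $V_w$ have a non-neighbour in $J$ independently, each with probability at least $\theta=1-\rho^{(1-p^{1/3})j}$. Since $\theta\le j\gamma$,
$$
\Pra{\Bin s\theta\le j}\le(1-\theta)^{s-j}\sum_{i\le j}\frac{(sj\gamma)^i}{i!}\le n^{-(1+\eps/2)j}(es\gamma)^j .
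$$
The union bound over $w$ and $J$ is at most $n^2\sum_{j\ge C}n^{-\eps j/3}=o(1)$.
\end{proof}

\subsection{Safe pairs}

Let $V_y^+$ consist of $V_y$ and all other vertices that have at most $C$ non-neighbours in $V_y$. A pair in $V_w$ is a \emph{safe pair} of $w$ if it lies in no $V_y^+$ with $y\ne w$. Every safe pair is private.

\begin{lem}\label{LemSafe}
Whp the following hold.
\begin{itemize}
\item[(T3)] A vertex that belongs to a private pair of $w$ belongs to a safe pair of $w$.
\item[(T4)] If $k\le\ln^4n$ and $V_w=A\cup B$ is a partition with $C\le|A|\le|B|$, then at least $q|A||B|/5$ safe pairs of $w$ join $A$ to $B$.
\end{itemize}
\end{lem}

\begin{proof}
Put $C'=C+\lceil7/\eps\rceil$ and $\eta=\min\{\sigma,\eps\}/5$. Fix $w$. For $y\ne w$ let $N_y$ be the set of vertices outside $V_y$ that have, in $G_w$, at most $C'$ non-neighbours in $V_y$. Let $Z_w(v)$ be the set of non-neighbours $u\ne v$ of $v$ in $G_w$ such that $u,v\in V_y\cup N_y$ for some $y\ne w$. These sets are independent of $V_w$.

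\medskip\noindent{\bf Step 1.} \emph{Whp, for all $w$, every private pair $uv$ of $w$ that is not safe has $u\in Z_w(v)$.}

If $v\notin V_y$ loses a neighbour $u\in V_y$ when $w$ is deleted, then $W_u\cap W_v=\{w\}$. Given $W_v$ satisfying (R1), the number of such $u$ is binomial with mean $O(np^2q)=O(p\ln n)$. It reaches $\lceil7/\eps\rceil$ with probability at most $n^{-6}$. There are at most $n^5$ triples $(v,w,y)$. So whp $V_y^+\subseteq V_y\cup N_y$ for all $w\ne y$, as required.

\medskip\noindent{\bf Step 2.} \emph{Whp $p|Z_w(v)|\le n^{-\eta/2}$ for all $v$ and $w$.}

Put $b=qn^{-4\eta}$, and note that $q\ge1/k\ge n^{\eps-1}$. Under the size bounds of Fact~\ref{FactSizes} we have $\rho^{|V_y|}\le b$ for all $y$. Indeed, for $k\le\ln^4n$ use $\rho^{\sigma k}\le n^{-\sigma}$, and for $k>\ln^4n$ use $\rho^t\le1/n$. Moreover
$$
\E\sum_{y\in W_v}\rho^{|V_y|}\le mp(1-pq)^{n-1}=O(1/n)\le b .
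$$
The contributions of different features are independent. Truncating them at $b$ and using the Chernoff bound, we see that whp
\begin{equation}\label{EqSum}
\sum_{y\in W_v}\rho^{|V_y|}\le b\ln^2n\qquad\text{for all }v .
\end{equation}
Let $\mathcal E$ be the event that (R1)--(R3), the size bounds and \eqref{EqSum} hold.

Let $N(v)$ be the union of the sets $N_y$ over $y\in W_v\setminus\{w\}$. Put $D=\lceil4/\eta\rceil$, fix distinct vertices $u_1,\dots,u_D\ne v$, and expose the feature sets of all other vertices. If $u_i\in N_y$, then $W_{u_i}\setminus\{w,y\}$ misses at most $C'$ of the exposed sets $W_u$ with $u\in V_y$. Let $s_y\ge|V_y|-D$ be the number of these exposed sets. If the exposed data are consistent with $\mathcal E$, then Lemma~\ref{LemHit}(b) and \eqref{EqSum} show that $u_i\in N(v)$ has conditional probability at most
$$
O\Big(\ln^{C'}n\sum_{y\in W_v}\rho^{s_y}\Big)\le qn^{-3\eta}.
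$$
The necessary conditions just used are independent for different $i$. So the $D$-th factorial moment of $|N(v)|$ on $\mathcal E$ is at most $(qn^{1-3\eta})^D$. Since $qn^{1-2\eta}\to\infty$, Markov's inequality gives
$$
\Pra{\mathcal E,\ |N(v)|\ge qn^{1-2\eta}}=O(n^{-4}).
$$
Hence whp all the sets $N(v)$, for all $w$, have size at most $qn^{1-2\eta}$. So do all the sets $N_y$, since $N_y\subseteq N(v)$ for $v\in V_y$.

Next condition on $W_v$ and on the sets $V_y$ with $y\in W_v$. This determines the non-neighbours of $v$ in $G_w$, and by (R4) there are $(kq+o(1))/p$ of them. Each remaining $y\neq w$ has $v\in N_y$ independently, with probability $O(e^{-kq}\ln^{C'}n)$. Since $me^{-kq}=O(1)$, with overwhelming probability there are at most $n^\eta$ such $y$. Therefore whp
$$
|Z_w(v)|\le|N(v)|+\sum_{y:\,v\in N_y}(C'+|N_y|)=O(qn^{1-\eta})
$$
for all $v$ and $w$. As $kq\le2\ln n$, this completes Step 2.

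\medskip\noindent{\bf Step 3.} \emph{Proof of (T3).}

Condition on the features other than $w$, assuming (R4) for $G_w$ and the bound of Step 2. By Step 1, a failure of (T3) at $v$ requires three things: $v\in V_w$, the set $V_w$ meets $Z_w(v)$, and $V_w$ contains no non-neighbour of $v$ in $G_w$ outside $Z_w(v)$. This has probability at most $p\,n^{-\eta/2}e^{-kq+o(1)}$. The sum over $v$ and $w$ is $O(n^{-\eta/2})$, because $mke^{-kq}\to c$.

\medskip\noindent{\bf Step 4.} \emph{Proof of (T4).}

Under the same conditioning, $\Pra{|V_w\cap Z_w(v)|\ge8/\eta}\le n^{-4}$. So whp each vertex lies in $O(1)$ private pairs of $w$ that are not safe, for every $w$.

Now condition on $V_w$ instead, fix $A$ and $B$, and expose the vertices of $B$. Call $v\in A$ \emph{poor} if it forms a private pair of $w$ with at most $q|B|/2$ vertices of $B$. By Lemma~\ref{LemHit}(b) with $U=\{w\}$, the vertices of $A$ are poor independently, each with probability at most $2e^{-q|B|/8}\le2n^{-\sigma/16}$. So the probability that, for some $w$ and $A$, at least half of $A$ is poor is at most
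$$
m\sum_{a\ge C}(7k)^a2^a\left(2n^{-\sigma/16}\right)^{a/2}\le n^2\sum_{a\ge C}n^{-\sigma a/40}=o(1).
$$
Hence whp at least $\frac12|A|(q|B|/2-O(1))\ge q|A||B|/5$ safe pairs join $A$ to $B$.
\end{proof}

\subsection{Comparing two representations}

\begin{proof}[Proof of Lemma~\ref{LemDense}]
Call a multiset of $m$ subsets of $\V$ \emph{good} if it has no redundant vertex and satisfies (R3), the conclusions of Fact~\ref{FactSizes}, and (T1)--(T4). Then $H$ is good with probability $\Pra{Y=0}-o(1)$. It suffices to show that two good multisets $H=(V_w)$ and $H'=(V'_w)$ with the same graph are equal. The rule can then return the good multiset with graph $G$.

\medskip\noindent\emph{Big features.}
Let $T$ be a big member of $H'$. By (T1) for $H$, there is $w$ with $j=|T\setminus V_w|\le\delta k$. In particular $|V_w|\ge t-\delta k$. Put $i=|V_w\setminus T|$. Each vertex of $T\cap V_w$ is adjacent to all other vertices of $T\cup V_w$.

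If $j\ge C$, then (T2) for $H$, with $J=T\setminus V_w$, gives $i>j$. If $i\ge C$, apply (T2) for $H'$ to $T$ and to a subset of $V_w\setminus T$ of size $\min\{i,\lfloor\delta k\rfloor\}$. This gives $j>\min\{i,\lfloor\delta k\rfloor\}$, and so $j>i$. Each of the two assumptions implies the other, and their conclusions are incompatible. Hence $i,j<C$. The same holds with $H$ and $H'$ interchanged.

\medskip\noindent\emph{Small features.}
Let $T$ be a small member of $H'$, so that $k\le\ln^4n$. Suppose that $|T\setminus V_w|\ge C$ for all $w$. Every big $V_y$ has a partner $T'\in H'$ with $|T'\setminus V_y|<C$. Then $T'\neq T$, and $V_y\subseteq(T')^+$ because $V_y$ is a clique. So a safe pair of $T$ in $H'$ lies in no big member of $H$. It is an edge, so it lies in a small member of $H$.

Partition $T$ by Lemma~\ref{LemLight}(a) for $H$. If all classes have size at most $2|T|/3$, we can group them into two parts, each of size at least $|T|/3$. By (T4) for $H'$, at least $q|T|^2/45\ge\sigma|T|\ln n/45$ safe pairs join these parts. This exceeds $12g|T|$, which is impossible.

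So some $V_w$ contains more than $2|T|/3$ vertices of $T$. Apply (T4) for $H'$ with $A=T\setminus V_w$ and $B=T\cap V_w$. It gives at least $\sigma|A|\ln n/10>6g|A|$ safe pairs between $A$ and $V_w$, contrary to Lemma~\ref{LemLight}(b) for $H$. Hence $|T\setminus V_w|<C$ for some $w$.

\medskip\noindent\emph{Equality.}
Each member of either multiset has thus fewer than $C$ vertices outside some member of the other. Suppose that this leads from $T\in H'$ to $V_w$, and from $V_w$ to $T'\in H'$. Then $|T\cap T'|\ge\sigma k-2C$, so $T'$ is $T$ by (R3). The same holds starting from $H$. So we can label $H'$ in such a way that
$$
|V_w\setminus V'_w|<C\quad\text{and}\quad|V'_w\setminus V_w|<C\qquad\text{for all }w .
$$
Since $V'_y$ is a clique, $V'_y\subseteq V_y^+$ for all $y$.

Let $v\in V_w$. It is not redundant, so by (T3) it belongs to a safe pair of $w$. This pair is an edge, and therefore lies in some $V'_y\subseteq V_y^+$. Safety forces $y=w$, and so $v\in V'_w$. Thus $V_w\subseteq V'_w$, and by symmetry $H=H'$.
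\end{proof}

\section{Proof of Theorems~\ref{ThmBounded}--\ref{ThmCapacity}}\label{SecRest}

\begin{proof}[Proof of Theorem~\ref{ThmBounded}]
(i) The expected number of cycles in the bipartite graph of incidences is at most $\sum_{j\ge2}(mnp^2)^j=o(1)$. If there is no cycle, the members of $H$ are distinct, and they are the maximal cliques with at least two vertices.

(ii) By Lemma~\ref{LemCoupling} we may decrease $m$ so that $mnp^2\to L$, where $L$ is an arbitrarily large constant. Whp the number $M$ of features of size two satisfies $aLn\le M\le Ln$, where $a>0$ depends only on $\sup k$. Given $M$, these features are independent uniformly random pairs. Let $M'$ be the number of distinct pairs among them. Then whp $M'>M/2$, and
$$
\Pra{M'=M\mid M}\le\exp\left(-\tbinom M2\Big/\tbinom n2\right).
$$
Reveal $M$, the $M'$ distinct pairs and all larger features. These data determine $G$. If $M/2<M'<M$, then the multiplicities of the $M'$ pairs are exchangeable and not all equal. So any guess of them is correct with probability at most $1/M'$. Hence $\limsup R\le e^{-a^2L^2}$, and we let $L\to\infty$.
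\end{proof}

Large values of $p$ are covered by the following observation.

\begin{fact}\label{FactComplete}
If $n^{-1/2}\le p\le1/2$ and $\lambda\ge3\ln n$, then $R\to0$.
\end{fact}

\begin{proof}
By Lemma~\ref{LemCoupling} we may take $m=\lceil3p^{-2}\ln n\rceil$. Then whp $G$ is complete. Any fixed multiset equals $H$ with probability at most $\Pra{|V_1|\le1}+m(1-p)^n=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAlpha}]
The proof of Theorem~\ref{ThmBounded}(i) did not use the bound on $k$, so it gives (i). Theorem~\ref{ThmBounded} covers bounded $k$, and Fact~\ref{FactComplete} covers $p>n^{-\eps}$ with $\eps=\min\{\alpha/3,1/2\}$. So we may assume that Theorem~\ref{ThmMain} applies, and it remains to estimate $\Lambda$.

If $\alpha\ge2$, then $\lambda\ge k^2$, so $kq\to0$ and $\Lambda\to\infty$. Let $\alpha<2$. For $k\le\ln^2n$ we have $x\to0$ and
$$
\Lambda\sim\tfrac12\,n^{2\alpha-2}k^4e^{-k},
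$$
which gives (iii) and (iv) in this range. For $k>\ln^2n$ and $\lambda\le1$, \eqref{EqLambda} gives $\Lambda\to0$.

For $\lambda\ge1$ we have $x\to\infty$ and $mk\sim n^{1+\alpha/2}\sqrt\lambda$. The quantity $kq=n\sqrt{\lambda/m}\,e^{-\lambda}$ decreases in $\lambda$. At $\lambda=\lambda_\alpha\pm\delta$ it equals $(e^{\mp\delta}+o(1))(1+\alpha/2)\ln n$. So $\Lambda\to0$ for $1\le\lambda\le\lambda_\alpha-\delta$, and $\Lambda\to\infty$ for $\lambda\ge\lambda_\alpha+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCapacity}]
(i) Here $\lambda\le(1-\delta)/2$. So $kq\ge2e^{\delta/2}\ln n$, and $\Lambda\to0$.

(ii) By Lemma~\ref{LemCoupling} we may take $m=\lceil(1+\delta)m^*\rceil$. By Theorem~\ref{ThmBounded} and Fact~\ref{FactComplete} we may assume that $k\to\infty$ and $p\le n^{-1/2}$. Since $\sqrt\lambda\,e^{-\lambda}\le(2e)^{-1/2}$,
$$
kq=n\sqrt{\lambda/m}\,e^{-\lambda}\le\frac{n}{\sqrt{2em}}\le\frac{2\ln n}{\sqrt{1+\delta}} .
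$$
Also $x=\Omega(\ln^{-2}n)$. By \eqref{EqLambda} we get $\Lambda\to\infty$, and Theorem~\ref{ThmMain} gives $R\to0$.
\end{proof}

\end{document}
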